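\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,22cm},centering]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\Hf}{\mathfrak H}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dN}{\operatorname{d}_{\mathcal N}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[Higher-order fluctuations via corrected polynomials]{Higher-order fluctuations in stochastic homogenization:\\ a short proof via corrected polynomials}
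\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Duerinckx and Otto that describes, to relative order $\frac d2$, the fluctuations of solutions of elliptic equations with Gaussian coefficients. The coefficients of the two-scale expansion and the standard commutators of every order can be written through finitely many corrected polynomials, and these respond to a change of the medium exactly as ordinary solutions do. One sensitivity identity therefore gives the corrector bounds and all four parts of the theorem. From quantitative homogenization we import only the large-scale mean-value property. The normal approximation is obtained with rate $\e^{d/2}$, without logarithm. For the expansion of the variance we state explicitly a pointwise bound that the original proof uses, and we give a condition on the covariance under which it is not needed.
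\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General overview}
Consider a stationary random field $a$ of $d\times d$ matrices, not necessarily symmetric, such that for some $\lambda>0$,
\begin{equation}\label{eq:ell}
|a(x)e|\le|e|,\qquad e\cdot a(x)e\ge\lambda|e|^2,\qquad x,e\in\R^d .
\end{equation}
For $f,g\in C^\infty_c(\R^d)^d$ we are interested in the random variable $\int g\cdot\nabla u_\e$, where $\nabla u_\e\in L^2(\R^d)^d$ solves
\[
-\nabla\cdot a(\tfrac\cdot\e)\nabla u_\e=\nabla\cdot f .
\]
Under ergodicity it has a deterministic limit as $\e\downarrow0$ \cite{PV}, and for weakly correlated coefficients it fluctuates at order $\e^{d/2}$. In a discrete model, Gu and Mourrat~\cite{GuM} found the Gaussian limit of these fluctuations and noticed that the usual two-scale expansion predicts the wrong variance. Duerinckx, Gloria, and Otto~\cite{DGO1,DGO2} showed that the expansion becomes accurate once it is inserted in the homogenization commutator $(a(\frac\cdot\e)-\bar a)\nabla u_\e$, a quantity that also occurs in~\cite{AKM}. For Gaussian coefficients, Duerinckx and Otto~\cite{DO} pushed this description to relative order $\e^{d/2}$.

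\smallskip
The proof in~\cite{DO} has three substantial parts. Two Malliavin derivatives of the higher-order commutators are computed explicitly by a double induction. Two Malliavin derivatives of all correctors and flux correctors are estimated by descending the corrector hierarchy. The resulting iterated singular integrals are controlled by an annealed Calder\'on--Zygmund theory developed for the purpose. Shorter accounts exist at first order~\cite{JO,DFG}, and higher-order commutators of the first corrector are studied in~\cite{Chz}. All three rely on the annealed theory, and we know of no other proof of the higher-order theorem.

\smallskip
We avoid these three parts by means of one observation. Let $H$ be a random field such that the curl of $H$ and the divergence of $aH$ are deterministic. The derivative of a linear observable of $H$ with respect to $a$ is then the product of $H$ with a single dual solution. This applies to $\nabla u_\e$. It also applies to the two-scale expansion of a polynomial vector field of degree less than $\frac d2$: the dual solution decays like $|x|^{-d}$, so the product is still square-integrable at infinity. Every object in the theorem is built from finitely many fields of these two kinds with deterministic weights, and the weights can be moved into the test function.

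\subsection{Main results}
The setting is that of~\cite{DO}. We take $a=a_0(G)$, where the values of $a_0\in C^2_b(\R^\kappa)^{d\times d}$ satisfy~\eqref{eq:ell}, and where $G=c_0*\xi$ for a $\kappa$-dimensional white noise $\xi$ and an even kernel with $\int\sup_{B_1(x)}|c_0|\,dx\le1$. The covariance $c(x):=\E[G(x)\otimes G(0)]$ thus satisfies
\begin{equation}\label{eq:cov}
\int_{\R^d}\sup_{B_1(x)}|c|\,dx\le1 .
\end{equation}
We set $\ell:=\lceil\frac d2\rceil$, so that $\ell-1\le\frac{d-1}2$. A star marks the objects built from the transposed field $a^*$.

\begin{defin}[Correctors]\label{def:cor}
For $1\le j\le d$ and multi-indices $|\beta|<\ell$, the scalar fields $\varphi_{j\beta}$ and the skew-symmetric matrix fields $\sigma_{j\beta}$ have stationary centered gradients with finite second moments, and solve
\[
\nabla\cdot q_{j\beta}=0,\qquad\nabla\cdot\sigma_{j\beta}=q_{j\beta},\qquad-\Delta\sigma_{j\beta}=\nabla\times q_{j\beta},
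\]
where, omitting terms in which a multi-index has a negative entry,
\begin{gather*}
\psi_{j\beta}:=\nabla\varphi_{j\beta}+\one_{\beta=0}\,e_j+\sum_i\varphi_{j,\beta-e_i}e_i,\qquad\bar a_{j\beta}:=\E[a\psi_{j\beta}],\\
q_{j\beta}:=a\psi_{j\beta}-\bar a_{j\beta}-\sum_i\sigma_{j,\beta-e_i}e_i .
\end{gather*}
If $|\beta|<\ell-1$, then $\varphi_{j\beta},\sigma_{j\beta}$ are themselves stationary and centered. If $|\beta|=\ell-1$, they have zero average on $[0,1)^d$. Existence is proved in Proposition~\ref{prop:cor}.
\end{defin}

\begin{defin}[Expansions and commutators]\label{def:com}
For $1\le n\le\ell$ and a vector field $h$, set
\[
E^n_\e[h]:=\sum_{j,\,|\beta|<n}\e^{|\beta|}\psi_{j\beta}(\tfrac\cdot\e)\,\partial^\beta h_j,\qquad
\bar A_kh:=\sum_{j,\,|\beta|=k}\bar a_{j\beta}\,\partial^\beta h_j,\qquad
\bar A^n_\e:=\sum_{k<n}\e^k\bar A_k .
\]
The commutator and the standard commutator are
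\[
\Xi^n_\e[H]:=\big(a(\tfrac\cdot\e)-\bar A^n_\e\big)H,\qquad
\Xi^{\circ,n}_\e[h](x):=\Xi^n_\e\big[E^n_\e[h_x]\big](x),
\]
where $h_x$ is the Taylor polynomial of $h$ at $x$ of degree $n-1$. If $h_x=\sum_\alpha w_\alpha(x)P_\alpha$ in any fixed basis of the polynomial vector fields of degree $<n$, the last formula means that, as a distribution,
\begin{equation}\label{eq:basis}
\Xi^{\circ,n}_\e[h]=\sum_\alpha w_\alpha\,\Xi^n_\e\big[E^n_\e[P_\alpha]\big].
\end{equation}
The homogenized solution is $\bar u^n_\e:=\sum_{k<n}\e^k\tilde u_k$, where $\nabla\tilde u_k\in L^2(\R^d)^d$ and
\[
-\nabla\cdot\bar A_0\nabla\tilde u_0=\nabla\cdot f,\qquad\nabla\cdot\sum_{i=0}^k\bar A_i\nabla\tilde u_{k-i}=0\quad(1\le k<\ell).
\]
The dual homogenized solution $\bar v^n_\e$ is defined in the same way from $a^*$ and $g$.
\end{defin}

These are the objects of~\cite[Sections~2--3]{DO} in multi-index notation. Indeed, $\varphi_{j\beta}$ is the sum of the correctors $\varphi^{k+1}_{ji_1\ldots i_k}$ of~\cite{DO} over all strings with $e_{i_1}+\dots+e_{i_k}=\beta$, and likewise for $\sigma_{j\beta}$, as one sees by summing the equations. On gradient fields the operators above then agree with those of~\cite{DO}. The additive constant in the last corrector does not enter them.

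Write $N_p(X):=\E[|X-\E X|^p]^{1/p}$. Let $\dN(X)$ be the sum of the $2$-Wasserstein and total variation distances from $(X-\E X)/\Var[X]^{1/2}$ to a standard Gaussian. Finally, set
\[
\mu_{d,n}(r):=\begin{cases}1&\text{if }n<\ell,\\ \log^{1/2}(2+r)&\text{if $n=\ell$ and $d$ is even},\\ (1+r)^{1/2}&\text{if $n=\ell$ and $d$ is odd}.\end{cases}
\]

\begin{mainthm}\label{th:main}
Let $0<\e\le\frac12$, $1\le n\le\ell$, $p<\infty$, and $f,g,\nabla\bar w\in C^\infty_c(\R^d)^d$, and put $Z_\e:=\e^{-d/2}\int g\cdot\Xi^{\circ,n}_\e[\nabla\bar w]$.
\begin{enumerate}[(i)]
\item \emph{Reduction to commutators:}
\[
N_p\Big(\e^{-\frac d2}\int g\cdot\nabla u_\e-\e^{-\frac d2}\int\nabla\bar v^n_\e\cdot\Xi^n_\e[\nabla u_\e]\Big)\lesssim_{p,f,g}\e^n .
\]
\item \emph{Pathwise expansion:}
\[
N_p\Big(\e^{-\frac d2}\int g\cdot\big(\Xi^n_\e[\nabla u_\e]-\Xi^{\circ,n}_\e[\nabla\bar u^n_\e]\big)\Big)\lesssim_{p,f,g}\e^n\mu_{d,n}(\tfrac1\e).
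\]
\item \emph{Expansion of the variance:} Suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $\int|y|^\ell\sup_{B_1(y)}|c|\,dy\le1$;
\item $\int|y|^\ell|c(y)|\,dy\le1$, and the correlations defined in~\eqref{eq:m} satisfy $|m_{IJ}|\lesssim1$.
\end{enumerate}
Then there are constant tensors $\Qc^m_{l'k'lk}$ of order $m+4$, independent of $\e,n,g,\bar w$, such that, with $\odot$ denoting full contraction,
\[
\qquad\Qc^n_\e[g,\nabla\bar w]:=\sum_{m<n}\e^m\!\!\sum_{l'+k'+l+k=m}\!\!\Qc^m_{l'k'lk}\odot\int\nabla^{l'}g\otimes\nabla^{k'}\nabla\bar w\otimes\nabla^lg\otimes\nabla^k\nabla\bar w
\]
satisfies $|\Var[Z_\e]-\Qc^n_\e[g,\nabla\bar w]|\lesssim_{g,\bar w}\e^n\mu_{d,n}(\frac1\e)$.
\smallskip
\item \emph{Normal approximation:} If $\Var[Z_\e]>0$, then $\dN(Z_\e)\lesssim_{g,\bar w}\e^{d/2}/\Var[Z_\e]$.
\end{enumerate}
\end{mainthm}

\begin{rem}[Comparison with {\cite[Theorem~1]{DO}}]\label{rem:compare}
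Items (i) and (ii) are unchanged. Item (iv) is stronger: the bound in~\cite{DO} carries a factor $|\log\e|$, and further logarithms if $n>1$.

The hypothesis printed in~\cite{DO} for (iii) is the first half of (b). The second half is used in the last step of~\cite[Section~8]{DO}, where it is attributed to the corrector estimates. Those estimates concern quadratic averages over unit balls, so they bound local averages of $m_{IJ}$ but not its pointwise values. Thus (b) is what the original argument requires. Under (a), where decay is measured as in~\eqref{eq:cov}, no pointwise bound is needed.

The first half of (b) implies (a), up to a constant, whenever $|c|$ is comparable to a radially nonincreasing function. The second half holds whenever $\psi_{j\beta},\psi^*_{j\beta}$ have fourth moments. By interior Schauder estimates this is so if $c$ is H\"older continuous, with a constant depending on the H\"older norm (the setting of~\cite{JO,Chz}). We do not prove (iii) from the first half of (b) alone for an arbitrary rough field.
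\end{rem}

\subsection*{Outline of the article}
Theorem~\ref{th:main} is proved in Section~\ref{sec:proof} from the following ingredients. No result of~\cite{DO} is used.
\begin{enumerate}[$\bullet$]
\item \emph{One PDE estimate} (Section~\ref{sec:reg}). From the mean-value property of~\cite{GNO1} we derive a bound for the solution operator on dyadic shells. It is a weak form of known large-scale Calder\'on--Zygmund estimates~\cite{AD,GNO1}. Its proof combines the level-set argument of Caffarelli and Peral~\cite{CP} with a duality argument familiar from Green's function bounds~\cite{BG,Chz}.
\smallskip
\item \emph{One sensitivity identity} (Section~\ref{sec:Mall}). Moments, variance, and normal approximation are treated together for general linear observables, without reference to correctors. Representing derivatives by dual solutions is standard, see~\cite{DGO2}, and the use of Gaussian calculus follows~\cite{DO}. We keep Chatterjee's two-copy form of Stein's bound~\cite{Cha} and do not pass to the operator norm of the Hessian, in the spirit of~\cite{Vid}. This removes the logarithms.
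\smallskip
\item \emph{Corrected polynomials} (Sections~\ref{sec:cor} and~\ref{sec:rep}). These go back to Avellaneda and Lin~\cite{AL}. In~\cite{DO} they define the standard commutator and enter the algebraic induction. Here we estimate them directly. This yields the bounds on higher-order correctors (see~\cite{Gu,BFFO,GNO2} for earlier results, and~\cite[Proposition~2.2]{DO}, whose proof is omitted there) and reduces the representation formula to one use of the Leibniz rule.
\end{enumerate}

\subsection*{Notation}
\begin{enumerate}[$\bullet$]
\item Constants in $\lesssim$ depend on $d$, $\lambda$, $\|a_0\|_{W^{2,\infty}}$, on the exponents involved, and, where the data $f,g,\nabla\bar w$ of the theorem occur, on finitely many of their weighted Sobolev norms. They never depend on $\e$ or on a radius.
\item $(\nabla\cdot\sigma)_i=\sum_k\partial_k\sigma_{ik}$, $(\nabla\times q)_{ik}=\partial_iq_k-\partial_kq_i$, and $\langle x\rangle=(1+|x|^2)^{1/2}$.
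\item $Q(x)$ is the cube $z+[0,1)^d$, $z\in\Z^d$, that contains $x$. We set $[h]_q(x):=\|h\|_{L^q(Q(x))}$ and $[h]:=[h]_2$.
\item $R,R',L$ range over $\{1,2,4,\ldots\}$. The dyadic shells are $A_1:=[-1,1)^d$ and $A_R:=[-R,R)^d\setminus[-\frac R2,\frac R2)^d$ for $R\ge2$. For random fields we set
\[
\|h\|_{R,p}:=\Big(\E\fint_{A_R}[h]^p\Big)^{1/p},\qquad\tn S_p:=\Big(\sum_RR^d\,\|[S]_1\|_{R,p}^2\Big)^{1/2}.
\]
\end{enumerate}

\section{Regularity estimates on dyadic shells}\label{sec:reg}

For $h\in L^2(\R^d)^d$, let $Th$ be the square-integrable gradient with $-\nabla\cdot a\,Th=\nabla\cdot h$. The operator $T$ has norm at most $1/\lambda$ on $L^2$, and its adjoint is the operator $T^*$ built from $a^*$. We quote the following theorem of Gloria, Neukamm, and Otto.

\begin{prop}[Mean-value property~\cite{GNO1}]\label{prop:MV}
There is a stationary $1$-Lipschitz field $r_*\ge\sqrt d$, with $\E[r_*^p]\lesssim1$ for all $p<\infty$, such that almost surely the following holds. If $r_*(x)\le r\le r'$ and $w$ is $a$-harmonic or $a^*$-harmonic in $B_{r'}(x)$, then
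\[
\fint_{B_r(x)}|\nabla w|^2\lesssim\fint_{B_{r'}(x)}|\nabla w|^2 .
\]
\end{prop}

This is~\cite[Theorem~1]{GNO1}, with the Lipschitz version of the radius defined in~\cite[Corollary~4]{GNO1}; we take the maximum of $\sqrt d$ and of the radii for $a$ and $a^*$. The moments are proved there, in exponential form, under the standard logarithmic Sobolev inequality, which holds by~\eqref{eq:cov}. We use the proposition only through the next lemma, which holds equally for $a^*$.

\begin{lem}\label{lem:shell}
Let $2<p<q<\infty$.
\begin{enumerate}[(i)]
\item If the random field $h$ is almost surely in $L^2(\R^d)^d$, then
\[
\|Th\|_{R,p}\lesssim\sum_{R'}\big(1\wedge\tfrac{R'}R\big)^d\|h\|_{R',q}.
\]
Here $h$ may depend on additional randomness.
\item If $\nabla\phi$ and $h$ are stationary with finite second moments, and if $-\nabla\cdot a\nabla\phi=\nabla\cdot h$ or $-\Delta\phi=\nabla\cdot h$, then $\|\nabla\phi\|_{1,p}\lesssim\|\nabla\phi\|_{1,2}+\|h\|_{1,q}$.
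\end{enumerate}
\end{lem}

Sums like the one in (i) are convolutions in $\log R$. By Young's inequality, for $0<\theta<\tau$, $r\in\{2,\infty\}$, and $b_R\ge0$,
\begin{equation}\label{eq:Young}
\Big\|\Big(R^\theta\sum_{R'}\big(1\wedge\tfrac{R'}R\big)^\tau b_{R'}\Big)_R\Big\|_{l^r}\lesssim\big\|(R^\theta b_R)_R\big\|_{l^r}.
\end{equation}
In particular, $T$ preserves decay like $R^{-\theta}$ for every $0<\theta<d$.

\subsection{Proof of Lemma~\ref{lem:shell}}
Put $\rho:=r_*^{d/2}$. If $w$ is $a$-harmonic or $a^*$-harmonic in $B_r(x)$ with $r\ge\sqrt d$, then
\begin{equation}\label{eq:Lip}
[\nabla w](x)\lesssim\rho(x)\Big(\fint_{B_r(x)}|\nabla w|^2\Big)^{1/2}.
\end{equation}
This is trivial for $r\le r_*(x)$ and follows from Proposition~\ref{prop:MV} otherwise. The first two steps below are deterministic.

\step1 Near field: for $2<q<\infty$,
\begin{equation}\label{eq:near}
\|\rho^{-1}[Th]\|_{L^q}\lesssim\|[h]\|_{L^q}.
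\end{equation}
Let $MF(x):=\sup_{r\ge r_*(x)}(\fint_{B_r(x)}|F|^2)^{1/2}$. Then $[F]\lesssim\rho\,MF$, and the maximal theorem applied to $[F]^2$ gives $\|MF\|_{L^q}\lesssim\|[F]\|_{L^q}\le\|F\|_{L^2}$. It thus suffices to show $\|MF\|_{L^q}\lesssim\|Mh\|_{L^q}$ for $F:=Th$.

Given $t>0$, $0<\delta\le1\le K$, let $U:=\{MF>Kt,\ Mh\le\delta t\}$. For $x\in U$ let $r_x\ge r_*(x)$ be the largest radius with $\fint_{B_{r_x}(x)}|F|^2\ge t^2$. These radii are bounded since $F\in L^2$. By Vitali's lemma there are disjoint balls $B^i$ in this family, of radii $r_i$, such that each $B_{r_x}(x)$ lies in some $5B^i$. Set $F_i:=T(h\one_{10B^i})$. The center of $B^i$ belongs to $U$ and $r_i$ is maximal, so the energy estimate yields
\[
\int|F_i|^2\lesssim\delta^2t^2|B^i|,\qquad\fint_{10B^i}|F-F_i|^2\lesssim t^2 .
\]
Let $x\in U$ with $B_{r_x}(x)\subset5B^i$. There is $r\in[r_*(x),5r_i]$ with $\fint_{B_r(x)}|F|^2>K^2t^2$. As $F-F_i$ is the gradient of an $a$-harmonic function in $B_{5r_i}(x)\subset10B^i$, Proposition~\ref{prop:MV} gives $\fint_{B_r(x)}|F-F_i|^2\lesssim t^2$. Fixing $K$ large, independently of $\delta$, we infer $MF_i(x)>t$. By the weak-type maximal inequality, $|U|\lesssim\delta^2\sum_i|B^i|$.

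For $y\in B^i$ we have $r_*(y)\le2r_i$ and $B^i\subset B_{2r_i}(y)$, hence $MF(y)\ge2^{-d/2}t$. Therefore
\[
|\{MF>Kt\}|\le C\delta^2|\{MF\ge2^{-d/2}t\}|+|\{Mh>\delta t\}| .
\]
Integrate against $t^{q-1}dt$ and choose $\delta$ small to absorb the first term on the right, which is finite. This proves~\eqref{eq:near}.

\step2 Far field: if $h=0$ on $B_{3r}(x)$ with $r\ge\sqrt d$, then
\begin{equation}\label{eq:far}
[Th](x)\lesssim\rho(x)\,r^{-d}\int\rho\,[h].
\end{equation}
Let $k$ be supported in $B_r(x)$ with $\|k\|_{L^2}=1$. If $[h](y)\ne0$, then $B_r(y)$ does not meet $B_r(x)$, so $[T^*k](y)\lesssim\rho(y)r^{-d/2}$ by~\eqref{eq:Lip}. From $\int k\cdot Th=\int T^*k\cdot h$ we get $\|Th\|_{L^2(B_r(x))}\lesssim r^{-d/2}\int\rho[h]$. A second use of~\eqref{eq:Lip} gives~\eqref{eq:far}.

\step3 Conclusion.
For (i) we may assume that $h$ is supported in one shell $A_{R'}$. If $R/R'$ or $R'/R$ exceeds a dimensional constant, the two shells are at distance at least $\frac14(R\vee R')\ge3\sqrt d$, and we use~\eqref{eq:far} with $r=\frac1{12}(R\vee R')$. Otherwise we take the expectation of the $q$th power of~\eqref{eq:near}. In both cases H\"older's inequality removes $\rho$, which has all moments.

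For (ii), apply~\eqref{eq:Lip} to $\nabla\phi-T(h\one_{B_{2L}})$ at each point of $B_L$, and apply~\eqref{eq:near} to $h\one_{B_{2L}}$. For large $L$ this gives
\[
\fint_{B_L}\big(\rho^{-1}[\nabla\phi]\big)^q\lesssim\fint_{B_{3L}}[h]^q+\Big(\fint_{B_{2L}}|\nabla\phi|^2+|h|^2\Big)^{q/2}.
\]
Let $L\uparrow\infty$ by the ergodic theorem ($G$ is mixing) and remove $\rho$ as before. The Laplacian is the case $a=\mathrm{Id}$, $r_*=\sqrt d$.\qed

\section{Malliavin calculus for linear observables}\label{sec:Mall}

For $\R^\kappa$-valued fields let $\langle S,S'\rangle_\Hf:=\int S\cdot(c*S')$. By~\eqref{eq:cov} and Young's inequality on $\Z^d$,
\begin{equation}\label{eq:conv}
\|[c*S]_\infty\|_{L^q}\lesssim\|[S]_1\|_{L^q},\qquad1\le q\le\infty .
\end{equation}
Taking $q=2$ and using the inequalities of Minkowski and Jensen, we get for $p\ge2$,
\begin{equation}\label{eq:Hnorm}
\E[\|S\|_\Hf^p]^{1/p}\lesssim\tn S_p .
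\end{equation}
The Cameron--Martin shifts $\zeta$ of $G$ are bounded functions. The derivative $DX$ of a functional $X=X(G)$ is defined by $\frac d{ds}|_{s=0}X(G+s\zeta)=\int\zeta\cdot DX$. Let $G'$ be an independent copy of $G$, and set $G_t:=tG+\sqrt{1-t^2}\,G'$ for $0\le t\le1$.

\begin{prop}[Gaussian calculus]\label{prop:Gauss}
Let $X$ be bounded, measurable, and everywhere differentiable in this sense, with $\|DX\|_\Hf$ bounded. Set $\Gamma_t:=\langle DX(G),DX(G_t)\rangle_\Hf$. Then, for $2\le p<\infty$,
\[
N_p(X)\lesssim\E[\|DX\|_\Hf^p]^{1/p},\qquad\Var[X]=\int_0^1\E[\Gamma_t]\,dt,\qquad\dN(X)\lesssim\frac{\sup_t\Var[\Gamma_t]^{1/2}}{\Var[X]} .
\]
\end{prop}

These facts are classical. Such an $X$ is Malliavin differentiable with derivative $DX$ \cite[Section~5.11]{Bog}, and the first bound is the Gaussian Poincar\'e inequality in $L^p$ \cite{Pis}. Gaussian integration by parts gives $\E[(X-\E X)F(X)]=\E[F'(X)\int_0^1\Gamma_t\,dt]$ for smooth $F$ \cite{Cha,NP}. This contains the second formula and shows that $\E[\int_0^1\Gamma_t\,dt\,|\,X]$ is a Stein kernel. The third bound then follows from Stein's bound in total variation and from~\cite[Proposition~3.1]{LNP} for the Wasserstein distance.

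\smallskip
From here on we work in microscopic variables. The parameter $0<\e\le1$ only records that the data vary on the scale $1/\e$.

\begin{defin}\label{def:adm}
For random vector fields $V,H$ we use the following terms.
\begin{enumerate}[$\bullet$]
\item $V=\Oc(\eta)$ means $\|V\|_{R,p}\lesssim\eta\,(\e R)^{-\theta}$ for all $R$, $p<\infty$, and $0<\theta<d$.
\item $H$ is \emph{tempered} if $\|H\|_{R,p}\lesssim\langle\e R\rangle^{\ell-1}$ for all $R$ and $p<\infty$.
\item $H$ is \emph{elementary} if $H=h+T(ah+h')$ with deterministic $h,h'\in L^2(\R^d)^d$.
\item $H$ is \emph{admissible} if there are elementary fields $H_L$, tempered uniformly in $L$, with $\|H_L-H\|_{R,p}\to0$ as $L\uparrow\infty$ for all $R$ and $p<\infty$.
\end{enumerate}
\end{defin}

Write $V\cdot a'H$ for the $\R^\kappa$-valued field with components $V\cdot\partial_la_0(G)H$, and note that $[V\cdot a'H]_1\lesssim[V][H]$. Two rules will be used constantly:
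\begin{align}
V=\Oc(\eta)\quad&\Longrightarrow\quad TV,\ T^*V=\Oc(\eta),\label{eq:rule1}\\
V=\Oc(\eta),\ H\text{ tempered}\quad&\Longrightarrow\quad\tn{[V][H]}_p\lesssim\eta\,\e^{-d/2}.\label{eq:rule2}
\end{align}
The first is Lemma~\ref{lem:shell}(i) combined with~\eqref{eq:Young}. For the second, summing geometric series over $\e R\le1$ and $\e R>1$ gives
\begin{equation}\label{eq:sum}
\sum_RR^d\Big(\langle\e R\rangle^{\ell-1}\min_{i=1,2}(\e R)^{-\theta_i}\Big)^q\lesssim\e^{-d}\qquad\text{if }\theta_1<\tfrac dq,\quad\theta_2>\tfrac dq+\ell-1 .
\end{equation}
For $q\ge2$ such exponents exist in $(0,d)$, because $\ell-1<\frac d2$. The case $q=2$ and H\"older's inequality give~\eqref{eq:rule2}.

\begin{prop}[Linear observables]\label{prop:obs}
Let $H_\alpha$ be a bounded number of admissible fields. Let $g_\alpha,g'_\alpha=\Oc(1)$ be deterministic, and compactly supported unless $H_\alpha$ is elementary. Define the observable $X$ and its \emph{sensitivity} $S$ by
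\[
X:=\sum_\alpha\int(a^*g_\alpha+g'_\alpha)\cdot H_\alpha,\qquad S:=\sum_\alpha V_\alpha\cdot a'H_\alpha,\qquad V_\alpha:=g_\alpha+T^*(a^*g_\alpha+g'_\alpha).
\]
\begin{enumerate}[(i)]
\item For $2\le p<\infty$, $N_p(X)\lesssim\tn S_p$, with a constant independent of $H_\alpha,g_\alpha,g'_\alpha$.
\item $\Var[X]=\Cc(S,S)$, where $\Cc(S,S'):=\int_0^1\E\langle S(G),S'(G_t)\rangle_\Hf\,dt$ satisfies $|\Cc(S,S')|\lesssim\tn S_2\tn{S'}_2$.
\item If $\Var[X]>0$, then $\dN(X)\lesssim\e^{-d/2}/\Var[X]$.
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition~\ref{prop:obs}}
We leave the sum over $\alpha$ implicit. By~\eqref{eq:rule1}, $V=\Oc(1)$. In the first two steps $H=h+T(ah+h')$ is elementary and tempered.

\step1 Proof of (i) and (ii).
A bounded shift $\zeta$ of $G$ changes $a$ at the rate $\dot a:=a_0'(G)\zeta$. The resolvent identity gives $\dot T=T\dot aT$, so $\dot H=T(\dot aH)$ and $\dot V=T^*(\dot a^*V)$. Hence
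\[
\dot X=\int g\cdot\dot aH+\int(a^*g+g')\cdot T(\dot aH)=\int V\cdot\dot aH,
\]
that is, $DX=S$. By the energy estimate, $X$ and $\|S\|_{L^1}$ are bounded uniformly in $G$. So Proposition~\ref{prop:Gauss} applies, and (i) and (ii) follow from~\eqref{eq:Hnorm}.

\step2 Proof of (iii).
We must show $\Var[\Gamma_t]\lesssim\e^{-d}$. Put $\zeta:=c*S(G_t)$, a bounded field, so that $\Gamma_t=\int\zeta\cdot S(G)=\int V\cdot\dot aH$. With $\zeta$ frozen, Step~1 shows that the derivative of this expression with respect to $G$ is
\[
\dot S=V\cdot(a_0''(G)\zeta)H+V\cdot a'\,T(\dot aH)+T^*(\dot a^*V)\cdot a'H,
\]
which is again uniformly bounded in $L^1$. Apply the Poincar\'e inequality to $\Gamma_t$ as a function of the pair $(G,G')$. Since $(G,G_t)$ and $(G_t,G)$ have the same law, the two factors in $\Gamma_t$ contribute equally, and
\[
\Var[\Gamma_t]\lesssim\E[\|\dot S\|_\Hf^2]\lesssim\tn{\dot S}_2^2 .
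\]
Let $s:=\frac d2-\frac14$ and $q:=d/s$, so that $q>2$ and $s>\ell-1$. By~\eqref{eq:conv} and~\eqref{eq:sum},
\[
\E\int[\zeta]_\infty^q\lesssim\E\int[S]_1^q\lesssim\e^{-d},\qquad\text{hence}\qquad\|[\zeta]_\infty\|_{R,q}\lesssim(\e R)^{-s}.
\]
For $2<p<q$ and $s<\theta<d$, H\"older's inequality now gives
\[
\|\dot a^*V\|_{R,p}\lesssim(\e R)^{-\theta},\qquad\|\dot aH\|_{R,p}\lesssim(\e R)^{-s}+(\e R)^{-(s-\ell+1)} .
\]
The three decay exponents lie in $(0,d)$. By Lemma~\ref{lem:shell}(i) and~\eqref{eq:Young}, the same bounds therefore hold for $T^*(\dot a^*V)$ and $T(\dot aH)$. Using H\"older's inequality in each of the three terms of $\dot S$, we find
\[
\|[\dot S]_1\|_{R,2}\lesssim(\e R)^{-\theta}\langle\e R\rangle^{\ell-1}\qquad\text{for all }s<\theta<d .
\]
As $s<\frac d2$, the sum~\eqref{eq:sum} with exponent $2$ gives $\tn{\dot S}_2^2\lesssim\e^{-d}$.

\step3 Admissible fields.
Replace each non-elementary $H$ by $H_L$, and call the results $X_L,S_L$. The corresponding test functions have compact support, so $X_L\to X$ in every $L^p(\Omega)$. Also $\tn{S_L-S}_p\to0$ by dominated convergence in the sum~\eqref{eq:sum}. Thus (i) and (ii) pass to the limit. So does (iii), since both distances in $\dN$ are lower semicontinuous under convergence in law.\qed

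\section{Higher-order correctors and corrected polynomials}\label{sec:cor}

For given $n$ we write $E,\bar A,\Xi,\Xi^\circ$ for the operators of Definition~\ref{def:com} with $\e=1$, and we set $\eta:=\e^n\mu_{d,n}(\frac1\e)$. To a smooth deterministic vector field $h$ we attach
\[
(\Phi,\Sigma):=\sum_{j,\,|\beta|<n}(\varphi_{j\beta},\sigma_{j\beta})\,\partial^\beta h_j,\qquad(r_\varphi,r_\sigma):=\sum_{j,\,|\beta|=n-1}(\varphi_{j\beta},\sigma_{j\beta})\,\nabla\partial^\beta h_j .
\]
As soon as the correctors with $|\beta|<n$ exist, the product rule and Definition~\ref{def:cor} give
\begin{equation}\label{eq:alg}
E[h]+r_\varphi=h+\nabla\Phi,\qquad aE[h]+r_\sigma=\bar Ah+\nabla\cdot\Sigma .
\end{equation}
If all these terms are square-integrable, it follows that
\begin{equation}\label{eq:H}
H[h]:=h+T(ah-\bar Ah)=E[h]+r_\varphi+T(ar_\varphi-r_\sigma).
\end{equation}
Indeed, both expressions are $h$ plus a square-integrable gradient, and, as $\Sigma$ is skew-symmetric, both solve $\nabla\cdot aH=\nabla\cdot\bar Ah$. Note that $H[h]$ is elementary.

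\begin{prop}[Correctors]\label{prop:cor}
The fields of Definition~\ref{def:cor} exist and are unique. For $1\le n\le\ell$, $|\beta|=n-1$, and $p<\infty$,
\begin{equation}\label{eq:cor}
\|\psi_{j\beta}\|_{R,p}\lesssim1,\qquad\|(\varphi_{j\beta},\sigma_{j\beta})\|_{R,p}\lesssim\mu_{d,n}(R).
\end{equation}
Moreover, $E[P]$ is admissible for every monomial $P(x)=(\e x)^\gamma e_j$ with $|\gamma|<n$.
\end{prop}

We call a deterministic field $h$ \emph{slow} if $|\nabla^kh(x)|\lesssim\e^k\langle\e x\rangle^{-d-k}$ for each $k\ge0$. Only finitely many $k$ will matter.

\begin{lem}[Two-scale expansion and duality]\label{lem:slow}
Let $1\le n\le\ell$.
\begin{enumerate}[(i)]
\item If $h$ is slow, then $E[h]$ is tempered and $\Oc(1)$, and $H[h]=E[h]+\Oc(\eta)$.
\item The operator $\bar A^*$ built from $a^*$ is the formal adjoint of $\bar A$.
\end{enumerate}
\end{lem}

\subsection{Proof of Proposition~\ref{prop:cor}}
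In this proof $g$ is an arbitrary bounded deterministic function with compact support, and only constants marked $C_g$ depend on it. Let $\Wc_k$ be the class of stationary centered fields $Y$ such that, for all such $g$ and all $p<\infty$,
\[
\Big\|\int gY\Big\|_{L^p(\Omega)}\lesssim|g|_k:=\Big(\sum_RR^{d+2k}\sup_{A_R}|g|^2\Big)^{1/2}.
\]
We use induction on $n$, adding to the claim that $\varphi_{j\beta},\sigma_{j\beta}\in\Wc_n$ if $|\beta|+1=n<\ell$. Assume all this at the orders below $n$, and let $|\beta|=n-1$.

\step1 Gradients.
The equation $\nabla\cdot q_{j\beta}=0$ reads $-\nabla\cdot a\nabla\varphi_{j\beta}=\nabla\cdot h$, where $h$ is stationary and, by induction, $[h]$ has all moments. The Lax--Milgram lemma in the space of stationary centered gradients gives a unique $\nabla\varphi_{j\beta}$, and then a unique $\nabla\sigma_{j\beta}$ with $-\Delta\sigma_{j\beta}=\nabla\times q_{j\beta}$. The field $\nabla\cdot\sigma_{j\beta}-q_{j\beta}$ is harmonic, stationary, and centered, so it vanishes. By Lemma~\ref{lem:shell}(ii), $[\nabla\varphi_{j\beta}]$, $[\psi_{j\beta}]$, and $[\nabla\sigma_{j\beta}]$ have all moments.

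Let $\phi$ stand for $\varphi_{j\beta}$ or an entry of $\sigma_{j\beta}$, normalized for now by $\int_{Q(0)}\phi=0$. Poincar\'e's inequality along a chain of cubes gives $\|\phi\|_{R,p}\lesssim R$. The spectral measure $\nu$ of $\nabla\phi$ has no atom at $0$ by ergodicity, so for $z\in\Z^d$,
\[
\E\Big[\Big|\int_{Q(z)}\phi\Big|^2\Big]\le\int\frac{|e^{ik\cdot z}-1|^2}{|k|^2}\,\nu(dk)=o(|z|^2).
\]
By interpolation we obtain the usual sublinearity: for all $p<\infty$,
\begin{equation}\label{eq:sublin}
\|\phi\|_{R,p}=o(R)\qquad\text{as }R\uparrow\infty .
\end{equation}

\step2 Corrected polynomials are admissible.
Take $\chi\in C^\infty_c((-2,2)^d)$ equal to $1$ on $[-1,1]^d$, and set $\chi_L:=\chi(\cdot/L)$ and $H_L:=H[\chi_LP]$. Since $P$ has degree less than $n$, we have $|\nabla^n(\chi_LP)|\lesssim L^{-1}\one_{A_{2L}}$. By~\eqref{eq:H}, Lemma~\ref{lem:shell}(i), and~\eqref{eq:sublin},
\[
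\sup_R\|H_L-E[\chi_LP]\|_{R,p}\to0\qquad\text{as }L\uparrow\infty,
\]
and this supremum is $\lesssim1$ for all $L$. Moreover $\|E[\chi_LP]\|_{R,p}\lesssim\langle\e R\rangle^{|\gamma|}$, and $E[\chi_LP]=E[P]$ on $A_R$ for $R\le L$. Hence $E[P]$ is admissible.

\step3 Proof that $\nabla\varphi_{j\beta},q_{j\beta}\in\Wc_{n-1}$.
Take $\e=1$ and $P_\gamma(x):=x^\gamma e_j$. By the definition of $E$ and the binomial formula,
\[
\psi_{j\beta}(x)=E\Big[\frac{(\cdot-x)^\beta}{\beta!}e_j\Big](x)=\sum_{\gamma\le\beta}\frac{(-x)^{\beta-\gamma}}{(\beta-\gamma)!\,\gamma!}\,E[P_\gamma](x).
\]
Thus $\int g\cdot\psi_{j\beta}$ and $\int g\cdot a\psi_{j\beta}$ are observables as in Proposition~\ref{prop:obs}. In both cases the sensitivity is $S=\sum_\gamma V_\gamma\cdot a'E[P_\gamma]$, where $\|E[P_\gamma]\|_{R,p}\lesssim R^{|\gamma|}$ and, by Lemma~\ref{lem:shell}(i),
\[
\|V_\gamma\|_{R,p}\lesssim\sum_{R'}\big(1\wedge\tfrac{R'}R\big)^d(R')^{n-1-|\gamma|}\sup_{A_{R'}}|g| .
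\]
Inequality~\eqref{eq:Young} with $\theta=\frac d2+|\gamma|<d$ gives $\tn S_p\lesssim|g|_{n-1}$. So $\psi_{j\beta}$ and $a\psi_{j\beta}$, once centered, belong to $\Wc_{n-1}$. They differ from $\nabla\varphi_{j\beta}$ and $q_{j\beta}$ by correctors of the previous order, which are in $\Wc_{n-1}$ by induction.

\step4 Growth of the potentials.
By Step~3, $\Delta\phi=\nabla\cdot Y$ with $Y\in\Wc_{n-1}$. Suppose $\int g=0$, and let $w$ be the Newtonian potential with $\Delta w=g$. Then $|w|+\langle x\rangle|\nabla w|\le C_g\langle x\rangle^{1-d}$, and
\[
\int\phi\,\Delta(\chi_Lw)=-\int\nabla(\chi_Lw)\cdot Y .
\]
For large $L$ the left side differs from $\int g\phi$ by at most $C_gL^{-1}\fint_{A_{2L}}|\phi|$, which tends to $0$ in $L^p(\Omega)$ by~\eqref{eq:sublin}. On the right, $|\nabla(\chi_Lw)-\nabla w|_{n-1}\le C_gL^{n-1-d/2}\to0$. Hence
\begin{equation}\label{eq:pot}
\Big\|\int g\phi\Big\|_{L^p(\Omega)}\lesssim|\nabla w|_{n-1}.
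\end{equation}
For $r\ge1$ let $g_r$ denote any probability density bounded by $Cr^{-d}\one_{B_{Cr}}$. If $g=g_r-g_{r'}$ with $r\le r'$, then $|\nabla w(x)|\lesssim(r+|x|)^{1-d}(1\wedge\frac{r'}{|x|})$, so
\begin{equation}\label{eq:incr}
\Big\|\int(g_r-g_{r'})\phi\Big\|^2_{L^p(\Omega)}\lesssim\sum_RR^{d+2n-2}(r+R)^{2-2d}\big(1\wedge\tfrac{r'}R\big)^2 .
\end{equation}
For $r=1$ the sum is $\lesssim\mu_{d,n}(r')^2$. Since $\nabla\phi$ is stationary, this lets us compare both $\int_{Q(0)}\phi$ and $\int_{Q(x)}\phi$ with the average of $\phi$ on $B_{\langle x\rangle}$. With Poincar\'e's inequality on $Q(x)$, we obtain~\eqref{eq:cor}.

\step5 Stationarity for $n<\ell$.
Now $n<\frac d2$, and the sum in~\eqref{eq:incr} is $\lesssim r^{2n-d}$. Hence $\fint_{B_r(y)}\phi$ converges in every $L^p(\Omega)$ as $r\uparrow\infty$, to a centered limit that does not depend on $y$ and has moments $\lesssim1$. Subtracting this limit makes $\phi$ stationary and centered and preserves~\eqref{eq:cor}. This choice is unique by ergodicity.

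From $|\nabla w|\lesssim|\cdot|^{1-d}*|g|$ we get
\[
\sup_{A_R}|\nabla w|\lesssim\sum_{R'}\big(1\wedge\tfrac{R'}R\big)^{d-1}R'\sup_{A_{R'}}|g| .
\]
By~\eqref{eq:Young} with $\theta=\frac d2+n-1<d-1$, the right side of~\eqref{eq:pot} is thus $\lesssim|g|_n$. For general $g$, apply this to $g-(\int g)\one_{B_r}/|B_r|$ and let $r\uparrow\infty$. Since $\fint_{B_r}\phi\to0$ and $|\one_{B_r}/|B_r||_n\lesssim r^{n-d/2}$, we conclude that $\phi\in\Wc_n$.\qed

\subsection{Proof of Lemma~\ref{lem:slow}}
By~\eqref{eq:cor} and $\mu_{d,n}(R)\lesssim\mu_{d,n}(\frac1\e)\langle\e R\rangle$,
\begin{equation}\label{eq:rem}
\|E[h]\|_{R,p}\lesssim\langle\e R\rangle^{-d},\qquad\|(r_\varphi,r_\sigma)\|_{R,p}\lesssim\eta\,\langle\e R\rangle^{-d}.
\end{equation}
Item (i) follows from~\eqref{eq:H} and~\eqref{eq:rule1}.

Item (ii) follows by Tartar's method of oscillating test functions. Let $g=g_0(\e\cdot)$ and $h=h_0(\e\cdot)$ with $g_0,h_0\in C^\infty_c(\R^d)^d$. Pair the first identity of~\eqref{eq:alg} for $(a^*,g)$ with the second one for $(a,h)$. The fields $\Phi^*,\Sigma$ are centered, and $\int\nabla\Phi^*\cdot(\nabla\cdot\Sigma)=0$ by skew-symmetry, so
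\[
\E\int(E^*[g]+r^*_\varphi)\cdot(aE[h]+r_\sigma)=\int g\cdot\bar Ah .
\]
By~\eqref{eq:rem}, $\int g\cdot\bar Ah$ is thus within $C\eta\e^{-d}$ of $\E\int E^*[g]\cdot aE[h]$. By symmetry, so is $\int\bar A^*g\cdot h$. Hence $\e^d\int(g\cdot\bar Ah-\bar A^*g\cdot h)=O(\eta)=o(\e^{n-1})$ as $\e\downarrow0$. The left side is a polynomial in $\e$ of degree at most $n-1$, so it vanishes identically.\qed

\section{Representation formula}\label{sec:rep}

By Lemma~\ref{lem:slow}(ii), $\int g\cdot\Xi[H]=\int(a^*g-\bar A^*g)\cdot H$. The dual field that Proposition~\ref{prop:obs} attaches to this observable is exactly $H^*[g]$. So, for $H$ admissible and $g$ slow with compact support,
\begin{equation}\label{eq:sens}
\int g\cdot\Xi[H]\quad\text{has sensitivity}\quad H^*[g]\cdot a'H .
\end{equation}
The standard commutator is a finite sum of such terms.

\begin{lem}\label{lem:rep}
Let $g=g_0(\e\cdot)$ with $g_0\in C^\infty_c(\R^d)^d$, and let $h$ be slow. Then $\int g\cdot\Xi^\circ[h]$ is an observable as in Proposition~\ref{prop:obs}, and its sensitivity $S$ satisfies, for all $p<\infty$,
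\[
\tn{S-E^*[g]\cdot a'E[h]}_p\lesssim_{g_0}\eta\,\e^{-d/2}.
\]
\end{lem}

\begin{proof}
Write $h_x(y)=\sum_\alpha w_\alpha(x)P_\alpha(y)$ in the basis of monomials $(\e y)^\gamma e_j$, $|\gamma|<n$. Each $w_\alpha(x)$ is a combination of terms $(\e x)^{\gamma'}\e^{-|\gamma|}\partial^\gamma h_j(x)$, so $w_\alpha g$ is slow with compact support. By~\eqref{eq:basis}, Proposition~\ref{prop:cor}, and~\eqref{eq:sens},
\[
\int g\cdot\Xi^\circ[h]=\sum_\alpha\int w_\alpha g\cdot\Xi\big[E[P_\alpha]\big],\qquad S=\sum_\alpha H^*[w_\alpha g]\cdot a'E[P_\alpha].
\]
By Lemma~\ref{lem:slow}(i) and~\eqref{eq:rule2}, we may replace $H^*$ by $E^*$ at the cost $C\eta\e^{-d/2}$. The Leibniz rule then gives, at a point $x$,
\[
\sum_\alpha E^*[w_\alpha g]\cdot a'E[P_\alpha]=\sum_{\substack{i,j\\|\beta|,|\beta'|<n}}\sum_{\gamma\le\beta}\binom\beta\gamma\big(\psi^*_{i\beta}\cdot a'\psi_{j\beta'}\big)\,\partial^{\beta-\gamma}g_i\ \partial_x^\gamma\partial_y^{\beta'}(h_x)_j(y)\Big|_{y=x}.
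\]
The terms with $\gamma=0$ add up to $E^*[g]\cdot a'E[h]$. For the others, note that the derivative of a Taylor polynomial with respect to its base point telescopes:
\[
\nabla_xh_x(y)=\sum_{|\gamma'|=n-1}\nabla\partial^{\gamma'}h(x)\,\frac{(y-x)^{\gamma'}}{\gamma'!}.
\]
For $\gamma\ne0$ the last factor above therefore involves only derivatives of $h$ of order at least $n$, and it is bounded by $C\e^n$. By~\eqref{eq:rule2}, these terms contribute at most $C\e^n\e^{-d/2}$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We compose $f$, $g$, $\nabla\bar w$, $\nabla u_\e$, $\nabla\bar u^n_\e$, $\nabla\bar v^n_\e$ with $x\mapsto\e x$ and denote the results by $f$, $g$, $\nabla\bar w$, $\nabla u$, $\nabla\bar u$, $\nabla\bar v$. Then $\nabla u=Tf$, the operators of Definition~\ref{def:com} become those of Section~\ref{sec:cor}, and the prefactor $\e^{-d/2}$ of each integral becomes $\e^{d/2}$. We may assume $p\ge2$.

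Before rescaling, $\nabla\tilde u_k$ is the image of $f$ under a Fourier multiplier that is homogeneous of degree $k\ge0$ and smooth away from the origin. Its derivatives of order $m$ are therefore $\lesssim\langle x\rangle^{-d-m}$. Hence $\nabla\bar u$ is slow, and so is $\nabla\bar v$. In $\nabla\cdot(\bar A^n_\e\nabla\bar u^n_\e+f)$, the equations for the $\tilde u_k$ cancel everything except the terms $\e^{i+k}\nabla\cdot\bar A_i\nabla\tilde u_k$ with $i+k\ge n$. After rescaling, this and its dual version read
\begin{equation}\label{eq:resid}
\nabla\cdot(\bar A\nabla\bar u+f)=\nabla\cdot f',\qquad\nabla\cdot(\bar A^*\nabla\bar v+g)=\nabla\cdot g',
\end{equation}
with deterministic $f',g'=\Oc(\e^n)$. Since $T(a\nabla\bar u)=-\nabla\bar u$, we have $H[\nabla\bar u]=-T\bar A\nabla\bar u$. So~\eqref{eq:resid}, Lemma~\ref{lem:slow}(i), and~\eqref{eq:rule1} give
\begin{equation}\label{eq:u}
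\nabla u=H[\nabla\bar u]+Tf'=E[\nabla\bar u]+\Oc(\eta).
\end{equation}
As $\eta(\e R)^{-1/2}\lesssim1$ for $R\ge1$, the elementary field $\nabla u$ is tempered, hence admissible.

\subsection{Proof of the pathwise results (i) and (ii)}
By Lemma~\ref{lem:slow}(ii), the equation for $u$, and~\eqref{eq:resid},
\[
\int g\cdot\nabla u-\int\nabla\bar v\cdot\Xi[\nabla u]=\int\nabla\bar v\cdot f+\int(g+\bar A^*\nabla\bar v)\cdot\nabla u=\int\nabla\bar v\cdot f+\int g'\cdot\nabla u .
\]
The first term on the right is deterministic. The second has sensitivity $T^*g'\cdot a'\nabla u$, whose norm $\tn\cdot_p$ is $\lesssim\e^n\e^{-d/2}$ by~\eqref{eq:rule1} and~\eqref{eq:rule2}. Proposition~\ref{prop:obs}(i) gives (i).

By~\eqref{eq:sens}, the sensitivity of $\int g\cdot\Xi[\nabla u]$ is
\[
H^*[g]\cdot a'\nabla u=E^*[g]\cdot a'E[\nabla\bar u]+\big(H^*[g]-E^*[g]\big)\cdot a'\nabla u+E^*[g]\cdot a'\big(\nabla u-E[\nabla\bar u]\big).
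\]
By Lemma~\ref{lem:slow}(i) and~\eqref{eq:u}, each of the last two terms is the product of a tempered field and a field $\Oc(\eta)$, so its norm is $\lesssim\eta\e^{-d/2}$. By Lemma~\ref{lem:rep}, the first term is the sensitivity of $\int g\cdot\Xi^\circ[\nabla\bar u]$ up to an error of the same size. Proposition~\ref{prop:obs}(i), applied to the difference of the two observables, gives (ii).\qed

\subsection{Proof of the expansion of the variance (iii)}
Let $S^\circ:=E^*[g]\cdot a'E[\nabla\bar w]$. By~\eqref{eq:rule2}, $\tn{S^\circ}_2\lesssim\e^{-d/2}$. So Proposition~\ref{prop:obs}(ii) and Lemma~\ref{lem:rep} give
\[
\big|\Var[Z_\e]-\e^d\,\Cc(S^\circ,S^\circ)\big|\lesssim\eta .
\]
For $I=(i,\beta,j,\gamma)$ with $|\beta|,|\gamma|<n$, set $|I|:=|\beta|+|\gamma|$ and $M_I:=\psi^*_{i\beta}\cdot a'\psi_{j\gamma}$. Let $\Theta_I$ be the function $\partial^\beta g_i\,\partial^\gamma\partial_j\bar w$ formed from the data before rescaling. Then $S^\circ=\sum_I\e^{|I|}M_I\,\Theta_I(\e\cdot)$. The pair $(G,G_t)$ is stationary and $\E[[M_I]_1^2]\lesssim1$ by~\eqref{eq:cor}. Therefore
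\begin{equation}\label{eq:m}
m_{IJ}(x-y):=\int_0^1\E\big[M_I(G;x)\otimes M_J(G_t;y)\big]\,dt
\end{equation}
is defined almost everywhere, and $[m_{IJ}]_1\lesssim1$. By~\eqref{eq:cov} and either (a) or (b), the scalar kernel $K_{IJ}:=c:m_{IJ}$ satisfies $\int\langle z\rangle^\ell|K_{IJ}(z)|\,dz\lesssim1$. This is the only use of (a) or (b). Now
\[
\e^d\,\Cc(S^\circ,S^\circ)=\sum_{I,J}\e^{|I|+|J|}\iint K_{IJ}(z)\,\Theta_I(y+\e z)\,\Theta_J(y)\,dy\,dz .
\]
Expand $\Theta_I(y+\e z)$ to degree $n-1$ in $\e z$, with remainder $\lesssim\e^n|z|^n$. Up to an error $C\e^n$, the right side equals
\[
\sum_{|I|+|J|+|\alpha|<n}\e^{|I|+|J|+|\alpha|}\Big(\int\frac{z^\alpha}{\alpha!}K_{IJ}(z)\,dz\Big)\int(\partial^\alpha\Theta_I)\,\Theta_J .
\]
By the Leibniz rule this has the form $\Qc^n_\e[g,\nabla\bar w]$, and the tensors multiplying $\e^m$ do not depend on $n>m$.\qed

\subsection{Proof of the normal approximation (iv)}
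By Lemma~\ref{lem:rep}, Proposition~\ref{prop:obs}(iii) applies to $X:=\int g\cdot\Xi^\circ[\nabla\bar w]=\e^{-d/2}Z_\e$. Hence
\[
\dN(Z_\e)=\dN(X)\lesssim\frac{\e^{-d/2}}{\Var[X]}=\frac{\e^{d/2}}{\Var[Z_\e]} .
\]
This completes the proof of Theorem~\ref{th:main}.\qed

\begin{thebibliography}{99}

\bibitem{AD} S.~Armstrong and J.-P.~Daniel. Calder\'on--Zygmund estimates for stochastic homogenization. \emph{J. Funct. Anal.} 270, 2016.

\bibitem{AKM} S.~Armstrong, T.~Kuusi, and J.-C.~Mourrat. The additive structure of elliptic homogenization. \emph{Invent. Math.} 208, 2017.

\bibitem{AL} M.~Avellaneda and F.-H.~Lin. Un th\'eor\`eme de Liouville pour des \'equations elliptiques \`a coefficients p\'eriodiques. \emph{C. R. Acad. Sci. Paris S\'er. I} 309, 1989.

\bibitem{BFFO} P.~Bella, B.~Fehrman, J.~Fischer, and F.~Otto. Stochastic homogenization of linear elliptic equations: higher-order error estimates in weak norms via second-order correctors. \emph{SIAM J. Math. Anal.} 49, 2017.

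\bibitem{BG} P.~Bella and A.~Giunti. Green's function for elliptic systems: moment bounds. arXiv:1512.01029.

\bibitem{Bog} V.~I.~Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.

\bibitem{CP} L.~A.~Caffarelli and I.~Peral. On $W^{1,p}$ estimates for elliptic equations in divergence form. \emph{Comm. Pure Appl. Math.} 51, 1998.

\bibitem{Cha} S.~Chatterjee. Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields} 143, 2009.

\bibitem{Chz} G.~Chatzigeorgiou. Locality properties of standard homogenization commutator. arXiv:2112.06788.

\bibitem{DFG} M.~Duerinckx, J.~Fischer, and A.~Gloria. Scaling limit of the homogenization commutator for Gaussian coefficient fields. arXiv:1910.04088.

\bibitem{DGO1} M.~Duerinckx, A.~Gloria, and F.~Otto. The structure of fluctuations in stochastic homogenization. \emph{Comm. Math. Phys.} 377, 2020.

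\bibitem{DGO2} M.~Duerinckx, A.~Gloria, and F.~Otto. Robustness of the pathwise structure of fluctuations in stochastic homogenization. \emph{Probab. Theory Related Fields} 178, 2020.

\bibitem{DO} M.~Duerinckx and F.~Otto. Higher-order pathwise theory of fluctuations in stochastic homogenization. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 8, 2020. arXiv:1903.02329.

\bibitem{GNO1} A.~Gloria, S.~Neukamm, and F.~Otto. A regularity theory for random elliptic operators. \emph{Milan J. Math.} 88, 2020. arXiv:1409.2678.

\bibitem{GNO2} A.~Gloria, S.~Neukamm, and F.~Otto. Quantitative estimates in stochastic homogenization for correlated coefficient fields. \emph{Anal. PDE} 14, 2021.

\bibitem{Gu} Y.~Gu. High order correctors and two-scale expansions in stochastic homogenization. \emph{Probab. Theory Related Fields} 169, 2017.

\bibitem{GuM} Y.~Gu and J.-C.~Mourrat. Scaling limit of fluctuations in stochastic homogenization. \emph{Multiscale Model. Simul.} 14, 2016.

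\bibitem{JO} M.~Josien and F.~Otto. The annealed Calder\'on--Zygmund estimate as convenient tool in quantitative stochastic homogenization. arXiv:2005.08811.

\bibitem{LNP} M.~Ledoux, I.~Nourdin, and G.~Peccati. Stein's method, logarithmic Sobolev and transport inequalities. \emph{Geom. Funct. Anal.} 25, 2015.

\bibitem{NP} I.~Nourdin and G.~Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.

\bibitem{PV} G.~C.~Papanicolaou and S.~R.~S.~Varadhan. Boundary value problems with rapidly oscillating random coefficients. In \emph{Random Fields (Esztergom, 1979)}. North-Holland, 1981.

\bibitem{Pis} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206. Springer, 1986.

\bibitem{Vid} A.~Vidotto. An improved second-order Poincar\'e inequality for functionals of Gaussian fields. \emph{J. Theoret. Probab.} 33, 2020.

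\end{thebibliography}

\end{document}
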